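# The Integral Cohomology of Wreath Products for Arbitrary Permutation Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a finite group $S$ act on a finite set $\Omega$, and let $X$ be a CW-complex of finite type. We determine the integral cohomology groups of $X^\Omega\times_SES$ from those of $X$ and the cohomology of subgroups of $S$. When $S$ is cyclic of any order and acts regularly, we give the answer in closed form. This extends a theorem of Leary for groups of prime order. We also find the order of the class $\alpha\wr1$ for all free actions, and show that Leary's upper bound for it is not attained in general.

## 0. INTRODUCTION

If $X$ is a classifying space for a group $G$, then $X^\Omega\times_SES$ is a classifying space for the wreath product $G\wr S$. Over a field, Nakaoka [10] expressed the cohomology of this space in terms of $H^*(X)$ and the cohomology of subgroups of $S$. Over the integers his formula fails when $H^*(X)$ has torsion. Evens and Kahn [3] began the integral calculation for $X^p\times_{C_p}EC_p$, with $p$ prime. Leary completed it [8, Theorems 4.2 and 4.2′], and also treated $\Sigma_p$ at the prime $p$. For full symmetric groups, information on higher torsion is also contained in the Bockstein spectral sequences of [2]. We know of no earlier description for other groups, apart from what can be had by iterating and combining these cases. Here we remove the restriction on $S$.

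Section 1 recalls from [8] the reduction to certain finite complexes, called cubes. In Section 2 we determine the cohomology of every cube, for every $S$ and $\Omega$, leaving no extension problem (Theorem 2.2). The answer involves the cohomology of subgroups of $S$, with coefficients coming from a finite list of modules independent of $X$, and one connecting homomorphism. Some input of this sort is unavoidable, since $X$ may be a point.

Section 3 gives two situations in which the connecting homomorphism can be dispensed with. The first covers the $p$-local cohomology for all $X$ when $S$ has elementary abelian Sylow $p$-subgroups. The second shows that for a free action and a finite complex $X$, the $p$-local cohomology in high degrees depends only on the mod-$p$ Betti numbers of $X$.

Section 4 concerns $\alpha\wr1$, where $\alpha$ generates a summand of order $n$. By [8, Theorem 3.1], its order divides $nl'$, where $l'$ is the highest common factor of the orbit lengths. Leary proved equality for regular actions of cyclic and elementary abelian $p$-groups, and remarked that he knew no case of inequality. We prove equality for all free actions, and give faithful transitive actions of $p$-groups for which it fails.

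Section 5 states the closed formula for $X^m\times_{C_m}EC_m$, valid for all $m$ and $X$ (Theorem 5.1). It is proved in Sections 6 and 7. We do not obtain a numerical formula of this kind for general $S$.

## 1. NOTATION AND ALGEBRAIC PRELIMINARIES

The following conventions hold throughout.

- $p$ is a prime and $R=\mathbb Z_{(p)}$. Coefficients, tensor products, divisibility and gcd's are taken over $R$. Nothing is lost, because the integral cohomology groups in question are finitely generated.
- $S$ is a finite group acting, not necessarily faithfully, on a non-empty finite set $\Omega$, and $X$ is a CW-complex of finite type.
- For a finite group $T$, an $RT$-*lattice* is an $RT$-module that is free of finite rank over $R$.
- For a cochain complex $(K,\partial)$ of lattices, $H^*(T;K)$ is the cohomology of the total complex of $\operatorname{Hom}_T(W,K)$. Here $W$ is a free resolution of $R$ of finite type, with $W_0=RT$. The differential coming from $W$ is $\delta$, with signs chosen so that $\delta\partial+\partial\delta=0$. We call $\operatorname{Hom}_T(W,K^j)$ *row* $j$.
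- $K\langle n\rangle$ denotes the complex $(K,n\partial)$.

Write $H^*(X)$ as a sum of cyclic modules indexed by a set $A$. The summand indexed by $a$ is $R/n(a)$ in degree $d(a)$, where $n(a)$ is $0$ or $p^r$ with $r\ge1$. If $n(a)=0$, let $C(a)$ be $R$ in degree $d(a)$. Otherwise let it be $R\xrightarrow{n(a)}R$ in degrees $d(a)-1$ and $d(a)$. The cochain complex of $X$ is homotopy equivalent to $\bigoplus C(a)$.

To $\mathbf a=(a_\omega)\in A^\Omega$ we attach the following data:

- the *cube* $C(\mathbf a)=\bigotimes_\omega C(a_\omega)$, and the stabilizer $T\le S$ of $\mathbf a$;
- the numbers $d=\sum_\omega d(a_\omega)$ and $n=\gcd_\omega n(a_\omega)$;
- the sign representation $\chi$ of $T$ acting on $\{\omega: d(a_\omega)\text{ is odd}\}$;
- the set $\Omega'=\{\omega:n(a_\omega)\ne0\}$.

As in [8, Sections 1 and 2], invariance under quasi-isomorphism and Shapiro's lemma give
$$H^*(X^\Omega\times_SES)\cong\bigoplus_{\mathbf a\in A^\Omega/S}B^*(\mathbf a),\qquad B^*(\mathbf a)=H^*(T;C(\mathbf a)).\tag{1}$$
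If $n=0$, then $B^*(\mathbf a)=H^{*-d}(T;\chi)$.

Suppose $n\neq0$. Define a surjection $\phi:R\Omega'\to R$ by $\phi(\omega)=n(a_\omega)/n$, and let $I$ be its kernel. Let $K$ be the Koszul complex
$$K^{d-w}=\chi\otimes\Lambda^w(R\Omega'),$$
whose differential is contraction with $\phi$. Then $C(\mathbf a)\cong K\langle n\rangle$. Since $\phi$ is onto, $K$ is exact, and its cycles are $Z^{d-w}=\chi\otimes\Lambda^wI$. The idea of viewing a cube as a rescaled exact complex is Leary's [8, Lemma 1.1 and Section 4].

**Lemma 1.1.** *For fixed $S$ and $\Omega$, only finitely many pairs $(T,K)$ occur as $X$ varies, up to isomorphism and shift. If $T$ acts freely on $\Omega'$, then $K$ is isomorphic to the complex obtained by taking $\phi(\omega)=1$ for all $\omega\in\Omega'$.*

**Proof.** Let $\sigma$ be the sum of an orbit on which $\phi=1$, so that $\phi(\sigma)$ divides $|S|$. For each $\omega$ with $\phi(\omega)$ divisible by $p|S|$, replace $\omega$ by $\omega-(\phi(\omega)/\phi(\sigma))\sigma$. This equivariant change of basis makes those values of $\phi$ zero, leaving finitely many possibilities.

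If the action is free with $s$ orbits, then $R\Omega'=RT\otimes R^s$, and $\phi$ is the augmentation tensored with a surjection $R^s\to R$. The group $GL_s(R)$ permutes such surjections transitively. ∎

We shall also use the fact that a complex of finitely generated free $R$-modules is a direct sum of complexes $R$ and $R\xrightarrow{c}R$ with $c\ne0$. On the latter, multiplication by any multiple of $c$ is null-homotopic.

## 2. INTEGRAL COHOMOLOGY FOR AN ARBITRARY GROUP

Let $K$ be a bounded exact complex of $RT$-lattices, with cycles $Z^j$, and let $R'$ be $R$ or $R/p^s$. Put
$$M^i(R')=\bigoplus_jH^{i-j}(T;Z^j\otimes R').$$
The connecting homomorphisms of the sequences $0\to Z^{j-1}\to K^{j-1}\to Z^j\to0$ together define an endomorphism $b$ of $M^i(R')$.

**Proposition 2.1.** *For $n\in R$ there are exact sequences*
$$0\to\operatorname{coker}\bigl(n-b\mid M^i(R')\bigr)\to H^i(T;K\langle n\rangle\otimes R')\to\ker\bigl(n-b\mid M^{i+1}(R')\bigr)\to0.$$
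*Up to a sign on each summand, the first map is induced by the inclusions $Z^j\subseteq K^j$.*

**Proof.** The $Z^j$ form a subcomplex of $K\langle n\rangle$ with zero differential. The quotient also has zero differential, and $\partial$ identifies its term of degree $j$ with $Z^{j+1}$. After tensoring with $R'$ the sequence remains exact, and $H^i(T;-)$ of the subcomplex and the quotient are $M^i(R')$ and $M^{i+1}(R')$.

To find the connecting map, lift a cocycle $z$ with values in $Z^j\otimes R'$ to a cochain $\tilde z$ with values in $K^{j-1}\otimes R'$. Its total differential is $\delta\tilde z\pm nz$, and $\delta\tilde z$ represents $\pm b[z]$. The signs depend only on $i$ and $j$. The map is bidiagonal, so changing the signs of summands of its source and target turns it into $n-b$. ∎

There is no need to decide these extensions directly, because the orders of the groups for $R'=R/p^s$ already determine the answer.

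**Theorem 2.2.** *Let $S$, $\Omega$ and $X$ be arbitrary, and let $B^*=B^*(\mathbf a)$ be a summand in (1) with $n\neq0$. For $s\geq 0$, let $p^{c(i,s)}$ be the order of the cokernel of $n-b$ on*
$$\bigoplus_{w\ge0}H^{i-d+w}\bigl(T;\chi\otimes\Lambda^wI\otimes R/p^s\bigr).$$
*Then $B^i$ is finite and $|B^i/p^sB^i|=p^{c(i,s)}$. Hence*
$$B^i\cong\bigoplus_{s\ge1}(\mathbb Z/p^s)^{\,2c(i,s)-c(i,s-1)-c(i,s+1)}.$$

**Proof.** The group $B^i$ is finite because $K\langle n\rangle\otimes\mathbb Q$ is exact. An endomorphism of a finite abelian group has kernel and cokernel of equal order. Apply this to $n-b$ in Proposition 2.1, and to $p^s$ in the universal coefficient theorem. We get
$$p^{c(i,s)+c(i+1,s)}=|H^i(T;K\langle n\rangle\otimes R/p^s)|=|B^i/p^sB^i|\cdot|B^{i+1}/p^sB^{i+1}|.$$
For $i$ sufficiently negative, $B^i=0$ and $c(i,s)=0$, so the formula for the order follows by induction on $i$. Finally, a summand $\mathbb Z/p^t$ contributes $\min(s,t)$ to $c(i,s)$, which gives the decomposition. ∎

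**Remark.** By Lemma 1.1, the groups and maps $b$ needed here come from finitely many complexes depending only on $S$ and $\Omega$.

## 3. TWO SPLITTING THEOREMS

For a cube, Shapiro's lemma gives
$$H^*(T;K^{d-w})=\bigoplus_FH^*(T_F;\chi\otimes\operatorname{sgn}_F),\tag{2}$$
and likewise in Tate cohomology. Here $F$ runs over orbit representatives of $w$-element subsets of $\Omega'$, and $T_F$ is the setwise stabilizer. We now give conditions under which these groups appear unchanged in $B^*(\mathbf a)$.

**Theorem 3.1.** *Suppose that $n\ne0$ annihilates the groups (2) in positive degrees. Then*
$$B^i(\mathbf a)\cong\bigoplus_cR/nc\ \oplus\ \bigoplus_{j<i}H^{i-j}(T;K^j),$$
*where $c$ runs over the non-zero entries, units included, in the Smith normal form of $\partial:(K^{i-1})^T\to(K^i)^T$. The hypothesis holds if $|S|$ divides $n$. If $S$ has elementary abelian Sylow $p$-subgroups, it holds for every cube with $n\ne0$.*

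**Proof.** Let $E=\operatorname{Hom}_T(W,K)$. Row by row, split $(E,\delta)$ as $K^T\oplus E'$, and choose $h$ on $E'$ with $\delta h+h\delta=n$. For $y\in E'$,
$$(\delta+n\partial)(1+\partial h)y=\delta y+\partial(n-\delta h)y=(1+\partial h)\delta y.$$
Thus $(x,y)\mapsto x+(1+\partial h)y$ is a chain map
$$K^T\langle n\rangle\oplus(E',\delta)\longrightarrow(E,\delta+n\partial).$$
It is unitriangular with respect to the rows, so it is an isomorphism. Since $K^T\otimes\mathbb Q$ is exact, $H^i(K^T\langle n\rangle)=\bigoplus_cR/nc$.

The last two assertions follow by transfer. For the second, the Künneth theorem shows that $p$ annihilates the positive-degree cohomology of an elementary abelian $p$-group with coefficients in any sign representation. ∎

**Remark.** For a regular action, duality identifies $K^T$ with the augmented complex defining Zarelua's exterior cohomology of $T$, with coefficients in a sign representation; see [11]. The exterior cohomology of $C_p$ is its ordinary cohomology truncated above degree $p-1$. This accounts for the $(p-1)/2$ summands of order $pn$ found in [8] for odd $p$.

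For the second theorem, extend $W$ to a complete resolution $\hat W$ and put $\hat E=\operatorname{Hom}_T(\hat W,K)$.

**Lemma 3.2.** *Let $K$ be a bounded complex of $RT$-lattices that vanishes above degree $d$. Let $\kappa$ be a power of $p$ such that $w\kappa$ annihilates $\hat H^*(T;K^{d-w})$ for all $w>0$, and let $n$ be a multiple of $p\kappa$. Then there is an isomorphism*
$$g:(\hat E,\delta)\to(\hat E,\delta+n\partial)$$
*that fixes row $d$ pointwise and is congruent to the identity modulo $n/\kappa$. In particular,*
$$H^i(T;K\langle n\rangle)\cong\bigoplus_jH^{i-j}(T;K^j)\qquad\text{for }i>d.\tag{3}$$

**Proof.** Let $N$ act on row $d-w$ as multiplication by $w$, so that $\partial N-N\partial=\partial$. Choose a row-preserving $h$ with $\delta h+h\delta=\kappa N$, and put $\Theta=\partial h+h\partial$. This operator preserves total degree and maps row $j$ to row $j+1$, so it is nilpotent and vanishes on row $d$. It commutes with $\partial$, and
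$$\Theta\delta-\delta\Theta=\partial(h\delta+\delta h)-(h\delta+\delta h)\partial=\kappa\partial.$$
By induction, $\Theta^r\delta=\delta\Theta^r+r\kappa\partial\Theta^{r-1}$.

For $r\ge1$ the $p$-adic valuation of $r!$ is at most $r-1$, so $(n/\kappa)^r/r!\in(n/\kappa)R$. Hence
$$g=\exp\bigl((n/\kappa)\Theta\bigr)$$
is an automorphism over $R$ congruent to $1$ modulo $n/\kappa$, and $g\delta=(\delta+n\partial)g$.

The quotient of $\hat E$ by $\operatorname{Hom}_T(W,K)$ lies in total degrees below $d$. So ordinary and Tate cohomology agree above degree $d$, which gives (3). ∎

From now on, $\kappa$ denotes the largest order of a $p$-subgroup of $S$ that fixes a point of $\Omega$. For a free action, $\kappa=1$.

**Theorem 3.3.** *Lemma 3.2 applies to every cube with $n>\kappa$. In particular, let $S$ act freely and let $X$ be a finite complex. Then for $i>|\Omega|\dim X$, the group $H^i(X^\Omega\times_SES)$ is unchanged if $X$ is replaced by a wedge of spheres with the same mod-$p$ Betti numbers.*

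**Proof.** Let $|F|=w>0$ in (2), and let $P$ be a Sylow $p$-subgroup of $T_F$. The length of a shortest $P$-orbit in $F$ divides $w$, so $|P|$ divides $w\kappa$. This verifies the hypothesis of the lemma.

For the last assertion, (3) allows us to replace the differential of $\bigoplus C(a)$ by zero. The ranks of this complex are the mod-$p$ Betti numbers of $X$. ∎

**Remark.** The exponential is modelled on the Cartan homotopy argument for periodic cyclic homology; compare [4]. A related independence of liftings, in degree zero and for cyclic $p$-groups, underlies Kaledin's polynomial Witt vectors [6], where the idea is credited to Vologodsky.

## 4. THE ORDER OF $\alpha\wr1$

Let $\alpha$ generate a summand of $H^*(X)$ of finite order $n>1$, and choose the splitting so that this summand has an index $a\in A$. Assume that $\chi$ is trivial for $\mathbf a=(a,\dots,a)$. This holds if $\alpha$ has even degree or $|S|$ is odd. Then $T=S$, the module $I$ is the augmentation kernel in $R\Omega$, and $\alpha\wr1\in B^d(\mathbf a)$ is the class of $1\in K^d=R$ [8, Section 3].

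By Proposition 2.1, the order of $\alpha\wr1$ is exactly the order of $1$ in the cokernel of $n-b$ on $\bigoplus_wH^w(S;\Lambda^wI)$. Let $l'$ now be the $p$-part of the highest common factor of the orbit lengths, so that $l'\kappa$ is the $p$-part of $|S|$.

**Theorem 4.1.** *If $n>\kappa$, then $\alpha\wr1$ has order $nl'$. In particular this holds for every free action.*

**Proof.** The sum of an orbit $O$ is an invariant element of $K^{d-1}$, and $n\partial$ sends it to $n|O|$. So the order divides $nl'$, as in [8].

Conversely, suppose $t\cdot1=(\delta+n\partial)y$ with $t\in R$ and $y\in\operatorname{Hom}_S(W,K)$. Since $y$ has total degree $d-1$, it has no component in row $d$. With $g$ as in Lemma 3.2, we have $t\cdot1=\delta(g^{-1}y)$ in $\hat E$. The component of $g^{-1}y$ in row $d$ is divisible by $n/\kappa$. In that row, the coboundaries in $\operatorname{Hom}_S(W_0,R)=R$ form the ideal $|S|R$. Hence $t\in(n/\kappa)|S|R=nl'R$. ∎

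As in [8], let $\mathrm e(G)$ be the exponent of the positive-degree integral cohomology of a finite group $G$, and let $\mathrm{ee}(G)$ be the least positive integer annihilating it in all large degrees. These can differ [9]. The following extends [8, Proposition 8.1].

**Corollary 4.2.** *For non-trivial finite $p$-groups $G$ and $S$, the regular wreath product satisfies $\mathrm{ee}(G\wr S)=|S|\,\mathrm{ee}(G)$. If $p$ is odd, then also $\mathrm e(G\wr S)=|S|\,\mathrm e(G)$.*

**Proof.** The upper bounds follow from the Künneth theorem and the transfer from the base group. The lower bounds follow from Theorem 4.1. For $p=2$ we need summands of order $\mathrm{ee}(G)$ in infinitely many even degrees. These exist because $H^*(G)$ is a finitely generated module over its even part, as observed in the proof of [8, Proposition 8.1]. ∎

The hypothesis in Theorem 4.1 cannot be omitted.

**Proposition 4.3.** *Let $t>1$ be a power of $p$ and let $S=C_{t^2}\wr C_p$. Let $S_1$ be the first factor of the base group, let $S_0\le S_1$ have order $t$, and let $\Omega=S/S_0$. This action is faithful and transitive, and the order of $\alpha\wr1$ divides $n^3|\Omega|/t$. It is therefore less than $nl'=n|\Omega|$ when $t>n^2$.*

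**Proof.** The conjugates of $S_0$ intersect trivially, so the action is faithful. Since $|S:S_1|=|\Omega|/t$, it suffices by transfer to show that $n^3$ kills the restriction of $\alpha\wr1$ to $S_1$. The Koszul complex of the orbit $S_1/S_0$ is an $S_1$-subcomplex of $K$ containing $K^d$. So we may replace $(S,\Omega)$ by $(S_1,S_1/S_0)$.

In the cokernel of $n-b$ we have $n^3\cdot1=b^3(1)$. The class $b^3(1)$ is inflated from $H^3(S_1/S_0;\Lambda^3I)$. By periodicity, every element of that group is a product $uy$ with $u\in H^2(S_1/S_0;R)$ and $y\in H^1(S_1/S_0;\Lambda^3I)$. Both factors are killed by $t$. The inflation of $u$ to $H^2(S_1;R)=R/t^2$ is therefore divisible by $t$, and so $uy$ inflates to zero. ∎

## 5. INTEGRAL COHOMOLOGY FOR THE CYCLIC GROUP OF ORDER $m$

Let $S=C_m$ act regularly, and let $p^k$ be the $p$-part of $m$. We define a list of graded groups and then their multiplicities. In these definitions $n=p^r$ with $r\ge1$.

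For $c_0,\dots,c_s\in R$, let $\Gamma(c_0,\dots,c_s)$ be the torsion submodule of the $R$-module
$$\langle g_0,\dots,g_s\mid c_0g_0=0,\ \ c_ig_i=ng_{i-1}\ (1\le i\le s)\rangle.$$
The relation matrix is bidiagonal, so its non-zero minors are, up to sign, products of pairwise non-adjacent terms of the sequence $c_0,n,c_1,n,\dots,n,c_s$. If $\Delta_i$ is the gcd of the products of $i$ such terms, with $\Delta_0=1$, then
$$\Gamma(c_0,\dots,c_s)\cong\bigoplus_{i\ge1,\ \Delta_i\ne0}R/(\Delta_i/\Delta_{i-1}).$$

Fix $e\geq1$ and $d\in\mathbb Z$, and put $q=p^e$. Let $\lambda_w$ and $\beta_w$ be the $p$-parts of the entries of the following table, where $0<w<q$ in the first two columns.

| | $(\lambda_w,\beta_w)$, $w$ odd | $(\lambda_w,\beta_w)$, $w$ even | $\beta_0$ | $\lambda_q$ |
|---|---|---|---|---|
| $p$ odd | $(w,1)$ | $(1,w)$ | $q$ | $q$ |
| $p=2$, $d$ even | $(1,1)$ | $(2,w/2)$ | $q$ | $2$ |
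| $p=2$, $d$ odd | $(1,1)$ | $(w/2,2)$ | $2$ | $q$ |

For $0\le w<q$ put
$$\pi_w=\frac{\beta_0\cdots\beta_w}{\lambda_1\cdots\lambda_w},\qquad\gamma_w=\gcd_{w<u\le q}\ \frac{\pi_w\,n^{u-w}}{\lambda_{w+1}\cdots\lambda_u}.$$
We shall see that these are integers.

Define a graded group $B^*(e,n,d)$ as follows. For every integer $w<q$ such that $j=qd-w$ has the same parity as $d$, set
$$\begin{aligned}
B^j&=\Gamma(\gamma_w,\beta_{w+1},\dots,\beta_{q-1}),& B^{j-1}&=\Gamma(0,\lambda_{w+2},\dots,\lambda_q)&&\text{if }w\ge0,\\
B^j&=R/\beta_0\oplus\dots\oplus R/\beta_{q-1},& B^{j-1}&=R/\lambda_1\oplus\dots\oplus R/\lambda_q&&\text{if }w<0.
\end{aligned}$$
The remaining groups are zero. Let $B^*(0,n,d)$ be $R/n$ in degree $d$.

For the multiplicities, let $f_n(z)$ be the Poincaré series of the sum of those $C(a)$ for which $n$ divides $n(a)$:
$$f_n(z)=\sum_{n(a)=0}z^{d(a)}+(1+z^{-1})\sum_{n(a)\ge n}z^{d(a)}.$$
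With $\varphi$ denoting Euler's function, put
$$N_m(f)=\frac1m\sum_{s\mid m}\varphi(s)\,f\bigl((-1)^{s-1}z^s\bigr)^{m/s},$$
where $s$ runs over the positive integer divisors of $m$. Define $\rho_m(n,j)$ by
$$(1+z^{-1})\sum_j\rho_m(n,j)z^j=N_m(f_n)-N_m(f_{pn}).\tag{4}$$
Finally, let $e$ be the least integer in $\{1,\dots,k\}$ with $\lceil j/p^e\rceil\equiv j\pmod2$, and put
$$\mu_m(n,j)=\rho_m(n,j)-\rho_{m/p^e}\bigl(n,\lceil j/p^e\rceil\bigr).\tag{5}$$
If there is no such $e$, omit the second term.

**Theorem 5.1.** *For every $m$ and every $X$ of finite type, $H^*(X^m\times_{C_m}EC_m)$ is the direct sum of the following.*

a) *For each orbit of $m$-tuples of torsion-free summands of $H^*(X)$, one copy of $H^{*-d}(T;\chi)$, with $T$, $d$ and $\chi$ as in Section 1.*

b) *For each $0\le e\le k$, each $n=p^r$ with $r\ge1$, and each $d$, a sum of $\mu_{m/p^e}(n,d)$ copies of $B^*(e,n,d)$.*

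**Remarks.** Let $p$ be odd. For $e=1$ we find $\gamma_w=pn$ for $w=0,2,\dots,p-3$, and $\gamma_{p-1}=n$, in agreement with [8, Theorem 4.2]. For larger $e$ the answer depends on the relative sizes of $n$ and $q$. For example, $w=q-3$ gives cyclic groups of orders $\gcd(q,n^2)$ and $n\gcd(q,n^2)$, in degrees $q(d-1)+2$ and $q(d-1)+3$.

For $p=2$, $m=4$ and a summand $\mathbb Z/n$ of even degree $d$, the diagonal cube contributes exactly $B^*(2,n,d)$. From degree $4d-3$ onwards its groups are
$$\mathbb Z/2,\quad\mathbb Z/2n,\quad(\mathbb Z/2)^2,\quad\mathbb Z/4n,\quad(\mathbb Z/2)^2,\quad\mathbb Z/4,\quad(\mathbb Z/2)^2,\quad\mathbb Z/4,\quad\dots$$

## 6. DECOMPOSING THE CUBES

In this section and the next, $\equiv$ means congruence modulo $2$. We decompose the complexes $K$ by induction on $k$. Recursions for exterior powers of modules for cyclic $p$-groups over a field appear in [7] and [5]. We need an integral recursion that also records the extensions between consecutive exterior powers.

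Let $\mathcal S(T)$ be the category of $RT$-lattices modulo maps that factor through projectives. By Buchweitz's theorem [1, Theorem 4.4.1], it is equivalent to the bounded derived category of finitely generated $RT$-modules modulo bounded complexes of projectives. In it,
$$\operatorname{Hom}(L,L'[1])=\operatorname{Ext}^1_{RT}(L,L'),\qquad\operatorname{Hom}(R,L[i])=\hat H^i(T;L).$$
For cyclic $T$, the shift $[2]$ is isomorphic to the identity functor.

The *ladder* of a bounded exact complex $K$ of lattices is the sequence of inclusions
$$\cdots\to K^{\ge j}\to K^{\ge j-1}\to\cdots,$$
regarded as a diagram in $\mathcal S(T)$. Here $K^{\ge j}\cong Z^j[-j]$, and up to sign the maps are the classes of the extensions $0\to Z^{j-1}\to K^{j-1}\to Z^j\to0$. Multiplying the maps of a ladder by central units of $RT$ does not change its isomorphism type.

Let $P=\langle x\rangle$ be cyclic of order $p^k$. Call a bounded exact complex of $RP$-lattices *reduced* if no $Z^j$ has a non-zero free summand.

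**Lemma 6.1.** *Every bounded exact complex of $RP$-lattices is the direct sum of a reduced complex and complexes $RP\xrightarrow{1}RP$. Reduced complexes with isomorphic ladders are isomorphic.*

**Proof.** The complex is determined by the $Z^j$ and the extension classes. An $\operatorname{Ext}^1$ between lattices vanishes if either is free, which proves the first assertion.

The ring $RP$ is local, with maximal ideal $\mathfrak m$ say. If $Z$ has no free summand, every map $Z\to RP$ has image in $\mathfrak m$. So an endomorphism of $Z$ that factors through a free module has image in $\mathfrak mZ$. By Nakayama's lemma, a map between such lattices that is invertible in $\mathcal S(P)$ is an isomorphism. An isomorphism of ladders thus gives isomorphisms of the $Z^j$ respecting the extension classes. ∎

Put $F=x^{p^k}-1$. For $1\le a\le k$, let $\Phi_a$ be the $p^{k-a+1}$-th cyclotomic polynomial, so that $\Phi_a(1)=p$. For $J\subseteq\{1,\dots,k\}$ put
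$$\Phi_J=\prod_{a\in J}\Phi_a,\qquad U_J=R[x]/(F/\Phi_J),\qquad V_J=R[x]/(\Phi_J).$$
There are exact sequences
$$0\to V_J\xrightarrow{F/\Phi_J}RP\to U_J\to0,\qquad0\to U_J\xrightarrow{\Phi_J}RP\to V_J\to0,$$
so $V_J\cong U_J[1]$ in $\mathcal S(P)$.

For subsets $J$ and $J'$, define $\psi:U_J\to U_{J'}$ by $\psi(1)=\Phi_{J\setminus J'}$. Pulling back the first sequence for $J'$ along $\psi$, and pushing out the second sequence for $J$ along $\psi$, gives the *standard extensions*
$$0\to V_{J'}\to\bullet\to U_J\to0,\qquad0\to U_{J'}\to\bullet\to V_J\to0.$$
An extension of $R[x]$-modules with quotient $R[x]/(f)$ and kernel $R[x]/(f')$ is classified by the element $f\cdot\tilde1$ of $R[x]/(f,f')$, where $\tilde1$ lifts $1$. For the two standard extensions these invariants are, respectively,
$$\Phi_{J'\setminus J}\qquad\text{and}\qquad\Phi_{J\setminus J'}.\tag{6}$$
The second is immediate. The first follows from $(F/\Phi_J)\Phi_{J\setminus J'}=\Phi_{J'\setminus J}(F/\Phi_{J'})$.

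Now fix $0\le e\le k$ and $d$, and put $q=p^e$. For $0\le w<q$ and $j=qd-w$, put
$$J_w=\{a:1\le a\le e,\ \lceil j/p^a\rceil\equiv d\},\qquad L_w=\begin{cases}U_{J_w}&\text{if }j\equiv d,\\V_{J_w}&\text{otherwise.}\end{cases}$$
The *string* $\Sigma(e,d)$ is the exact complex whose non-zero cycle modules are $Z^{qd-w}=L_w$, joined by standard extensions. For $e=0$ it is $RP\xrightarrow1RP$. For $e\ge1$ each $J_w$ contains $e$, so direct sums of such strings are reduced.

By construction, the ladder of $\Sigma(e,d)$ is the shift by $[-d]$ of
$$U_{J_0}\xrightarrow\psi U_{J_1}\xrightarrow\psi\cdots\xrightarrow\psi U_{J_{q-1}}.\tag{7}$$
The choice of identifications of the terms is immaterial, because every automorphism of the cyclic module $U_J$ in $\mathcal S(P)$ is multiplication by a unit of $RP$.

Let $T$ be a cyclic group containing $C_p$, and let $\bar K$ be a bounded exact complex of $R[T/C_p]$-lattices. The *stretch* of $\bar K$ is the diagram in $\mathcal S(T)$ whose $j$th term is the inflation of $\bar K^{\ge\lceil j/p\rceil}$, with the inclusions as maps.

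**Lemma 6.2.** *For $1\le e\le k$, the stretch of the string $\Sigma(e-1,d)$ for $P/C_p$ is isomorphic to the ladder of the string $\Sigma(e,d)$ for $P$.*

**Proof.** Use bars for objects belonging to $P/C_p$. Then $\bar F=F/\Phi_1$ and $\bar\Phi_a=\Phi_{a+1}$. For $j=qd-w$, put $\bar w=\lfloor w/p\rfloor$ and $\bar j=\lceil j/p\rceil=(q/p)d-\bar w$.

The set $J_w$ consists of the elements $a+1$ with $a\in\bar J_{\bar w}$, together with $1$ if $\bar j\equiv d$. So $\bar L_{\bar w}$ inflates to $U_{J_w}$ if $\bar j\equiv d$, and to $V_{J_w}$ otherwise. In both cases the $j$th term of the stretch is $U_{J_w}[-d]$.

If $p\nmid w$, then $J_{w-1}=J_w$ and the map from step $w-1$ to step $w$ is the identity, as in (7). If $p\mid w$, the map is the class of an inflated standard extension, and inflation does not change its invariant. Apply (6) with $J=J_{w-1}$ and $J'=J_w$. In the first case $1\notin J'$, and in the second $1\notin J$, so $\Phi_1$ occurs in neither invariant. The inflated extension is therefore the standard one for $(J,J')$, and the map is $\psi$. ∎

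We return to $S=C_m$. In a bounded range of degrees, both sides of Theorem 5.1 involve only finitely many elements of $A$, so we may assume that $A$ is finite. Fix $n\neq0$. Let $K_m$ be the sum of the cubes $C(\mathbf a)$, over all $\mathbf a\in A^m$ with this value of $n$, with the differential divided by $n$. It is a bounded exact complex of $RS$-lattices.

**Lemma 6.3.** *If $p\mid m$, the ladder of $K_m$ is isomorphic in $\mathcal S(S)$ to the stretch of $K_{m/p}$.*

**Proof.** An orbit of cubes whose stabilizer $T$ has order prime to $p$ gives a complex of projectives, whose ladder is zero. The other tuples $\mathbf a$ are fixed by $C_p$ and correspond to tuples $\bar{\mathbf a}\in A^{m/p}$. For these, $\bar T=T/C_p$, $\bar\Omega'=\Omega'/C_p$ and $d=p\bar d$. Since induction commutes with inflation, it suffices to compare the Koszul complexes of $\mathbf a$ and $\bar{\mathbf a}$ in $\mathcal S(T)$. By Lemma 1.1, we may take $\phi=1$ on basis elements in both.

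Let $Y_w$ be the simplicial complex of subsets of $\Omega'$ with at most $w$ elements. Let $\tilde C(Y_w)$ be its augmented oriented chain complex, with $i$-element subsets in degree $-i$. For $w\ge0$,
$$K^{\ge d-w}=\chi[-d]\otimes\tilde C(Y_w).$$
The $C_p$-fixed subcomplex of the barycentric subdivision $\operatorname{sd}Y_w$ is $\operatorname{sd}\bar Y_{\lfloor w/p\rfloor}$. So there are equivariant chain maps, compatible as $w$ varies,
$$\tilde C(Y_w)\to\tilde C(\operatorname{sd}Y_w)\leftarrow\tilde C(\operatorname{sd}\bar Y_{\lfloor w/p\rfloor})\leftarrow\tilde C(\bar Y_{\lfloor w/p\rfloor}).$$
The outer maps are the subdivision quasi-isomorphisms. The cokernel of the middle inclusion consists of permutation modules whose stabilizers do not contain $C_p$, and these are projective. All three maps are thus invertible in $\mathcal S(T)$.

It remains to show that $\chi[-d]\cong\bar\chi[-\bar d]$ in $\mathcal S(T)$. Put $t=|T|$ and $c=d/t$. A generator of $T$ acts on $\chi$ by $(-1)^{(t-1)c}$ and on $\bar\chi$ by $(-1)^{(t/p-1)c}$. If $c$ is even or $t\equiv t/p$, then $\chi=\bar\chi$ and $d\equiv\bar d$.

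Otherwise $p=2$, and $t/2$ and $c$ are odd. Then $\bar\chi=R$, $d$ is even and $\bar d$ is odd. The sequence $0\to\chi\to R[T/T^2]\to R\to0$ has projective middle term, so $\chi\cong R[-1]$, as required. ∎

Write $S=P\times Q$, with $|Q|$ prime to $p$. Taking $Q$-invariants is exact, preserves projectives and commutes with the inflations above. Also $H^*(S;-)=H^*(P;(-)^Q)$.

**Proposition 6.4.** *The complex $K_m^Q$ is the direct sum, over $0\le e\le k$ and all $d$, of $\mu_{m/p^e}(n,d)$ copies of $\Sigma(e,d)$.*

**Proof.** We first show by induction on $k$ that there is such a decomposition with some multiplicities $\mu'_{m/p^e}(d)$. This is clear for $k=0$. For $k>0$, Lemmas 6.1–6.3 show that the reduced part of $K_m^Q$ has one summand $\Sigma(e,d)$ for each summand $\Sigma(e-1,d)$ of $K_{m/p}^Q$, and no others. The rest of $K_m^Q$ is a sum of strings $\Sigma(0,d)$, and we call their number $\mu'_m(d)$.

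Next we count invariants. If a graded free module has Poincaré series $f$, an element of $C_m$ of order $s$ has graded trace $f((-1)^{s-1}z^s)^{m/s}$ on its $m$th tensor power. So the right side of (4) is the Poincaré series of $K_m^S$. This complex is rationally exact, so its cycles in degree $j$ have rank $\rho_m(n,j)$.

The invariants of $U_J$ have rank one, and those of $V_J$ are zero. Writing $j_e=\lceil j/p^e\rceil$, we obtain
$$\rho_m(n,j)=\sum_{0\le e\le k,\ j_e\equiv j}\mu'_{m/p^e}(j_e).$$
If $e$ is the least positive index in this sum, the same identity for $m/p^e$ shows that the terms of positive index add up to $\rho_{m/p^e}(n,j_e)$. Comparison with (5) gives $\mu'_m(j)=\mu_m(n,j)$. ∎

## 7. THE COHOMOLOGY OF A STRING

In view of (1) and Proposition 6.4, the next result completes the proof of Theorem 5.1.

**Proposition 7.1.** $H^*(P;\Sigma(e,d)\langle n\rangle)\cong B^*(e,n,d)$.

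**Proof.** The case $e=0$ is clear, so let $e\ge1$. Write $\Sigma=\Sigma(e,d)$, and write $H^i$ for the group to be computed.

*The constants.* Put $J_{-1}=J_q=\emptyset$ and $\lambda_0=\beta_q=\pi_q=1$. We claim that
$$\beta_w=p^{|J_w\setminus J_{w-1}|},\qquad\lambda_w=p^{|J_{w-1}\setminus J_w|},\qquad\pi_w=p^{|J_w|}.\tag{8}$$
For $0<w<q$, an index $a$ enters or leaves at step $w$ exactly when $p^a\mid w$. If $p$ is odd or $d$ is even, it enters when $w/p^a$ is even and leaves when $w/p^a$ is odd. If $p=2$ and $d$ is odd, these roles are exchanged. The sets $J_0$ and $J_{q-1}$ are all of $\{1,\dots,e\}$, except that for $p=2$ we have $J_0=\{e\}$ if $d$ is odd and $J_{q-1}=\{e\}$ if $d$ is even. Comparing with the table proves (8).

*The modules $M^i$.* Identify $U_J$ with the ideal $\Phi_JRP$, so that $\psi$ becomes multiplication by $\Phi_{J'\setminus J}$. The fixed points of this ideal are generated by the norm element $\nu$, and the norms by $p^{|J|}\nu$. Its coinvariants are $R$, which is torsion-free. Hence $\hat H^{\rm even}(P;U_J)=R/p^{|J|}$ and $\hat H^{\rm odd}(P;U_J)=0$, and $\psi$ induces multiplication by $p^{|J'\setminus J|}$.

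By (7) and the vanishing of $V_J^P$, we have $M^i(R)=0$ unless $i\equiv d$. For $j=qd-w\equiv d$,
$$M^j(R)=\begin{cases}0&\text{if }w\ge q,\\ Rg_w\oplus\bigoplus_{w<u<q}(R/\pi_u)g_u&\text{if }0\le w<q,\\ \bigoplus_{0\le u<q}(R/\pi_u)g_u&\text{if }w<0.\end{cases}$$
For suitable generators, $bg_{u-1}=\beta_ug_u$ and $bg_{q-1}=0$. Proposition 2.1 shows that $H^j$ and $H^{j-1}$ are the cokernel and kernel of $n-b$ on $M^j(R)$.

*The case $w<0$.* Consider $0\to L_u\to\Sigma^{qd-u}\to L_{u-1}\to0$ for $0\le u\le q$, where $L_{-1}=L_q=0$. Its long exact sequence shows that $\hat H^{i-qd+u}(P;\Sigma^{qd-u})$ is $R/\beta_u$ for $i\equiv d$, and $R/\lambda_u$ otherwise. For $u>0$, both groups are killed by $u$. Lemma 3.2, with $\kappa=1$ and top degree $qd$, now gives the stated $H^i$ for $i>qd$.

This leaves only $H^{qd}$, when $w=-1$ occurs. In that case $M^{qd+1}(R)\cong M^{qd+3}(R)$ compatibly with $b$, so $H^{qd}\cong H^{qd+2}$, as required.

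*A divisibility estimate.* For $0\le v\le u\le q$ put
$$\gamma_{v,u}=\frac{\pi_vn^{u-v}}{\lambda_{v+1}\cdots\lambda_u}.$$
We claim that $\gamma_{v,u}\in nR$ if $v<u$. During steps $v+1,\dots,u$, an index $a$ enters or leaves at most $1+\lfloor(u-v-1)/p^a\rfloor$ times in all. If $a\notin J_v$, the first such event is an entry. Summing the departures over $a$, we see from (8) that the valuation of $\lambda_{v+1}\cdots\lambda_u$ is at most
$$|J_v|+\sum_{a\ge1}\Bigl\lfloor\frac{u-v-1}{p^a}\Bigr\rfloor\le|J_v|+u-v-1.$$
Since $p\mid n$, the claim follows. Also $\pi_v\beta_{v+1}=\pi_{v+1}\lambda_{v+1}$, so
$$(\gamma_{v,u}/n)\,\beta_{v+1}=\gamma_{v+1,u}.\tag{9}$$

*The case $0\le w<q$.* Let $D_1$ be free on $g_w,\dots,g_q$, and let $D_0$ be the span of $g_w,\dots,g_{q-1}$. Define an injection $\theta:D_0\to D_1$ by
$$\theta(g_{u-1})=ng_{u-1}-\beta_ug_u.$$
Let $D_1'$ be the span of the elements $y_u=\pi_ug_u$ for $w<u\le q$, and put $D_0'=D_1'\cap D_0$. Then $\theta(y_{u-1})=ny_{u-1}-\lambda_uy_u$.

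Since $\pi_q=1$, both $D_0/D_0'$ and $D_1/D_1'$ are $M^j(R)$, and $\theta$ induces $n-b$. The snake lemma gives
$$0\to H^{j-1}\to D_1'/\theta D_0'\to D_1/\theta D_0\to H^j\to0.$$
The two middle modules have rank one, and $g_w$ has infinite order in the second.

In $D_1/\theta D_0$ we may multiply the relation $ng_v=\beta_{v+1}g_{v+1}$ by $\gamma_{v,u}/n\in R$. By (9), this gives $\gamma_{v,u}g_v=\gamma_{v+1,u}g_{v+1}$ for $w\le v<u$. Hence
$$y_u=\gamma_{u,u}g_u=\gamma_{w,u}g_w.$$
The image of the middle map is therefore the free module generated by $\gamma_wg_w$.

It follows that $H^{j-1}$ is the torsion submodule of $D_1'/\theta D_0'$, which is $\Gamma(0,\lambda_{w+2},\dots,\lambda_q)$. The group $H^j$ is obtained from $D_1/\theta D_0$ by imposing $\gamma_wg_w=0$. As $\beta_q=1$, the generator $g_q$ may be eliminated, leaving $H^j\cong\Gamma(\gamma_w,\beta_{w+1},\dots,\beta_{q-1})$. ∎
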